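\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\IC{\mathbb{C}}
\def\IZ{\mathbb{Z}}
\def\IP{\mathbb{P}}
\def\CI{\mathcal{I}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CK{\mathcal{K}}
\def\CD{\mathcal{D}}
\def\CP{\mathcal{P}}
\def\CM{\mathcal{M}}
\def\CV{\mathcal{V}}
\def\Ovir{\widehat{\mathcal{O}}^{\rm vir}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sym}{Sym}

\title{Superconformal Indices for ADE and Orthosymplectic\\ Chern-Simons Quivers at Finite Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the large $N$ superconformal index of the $\CN=3$ Chern-Simons quivers of affine ADE type, at arbitrary finite levels and with every monopole sector included. To all orders, it equals the multi-particle index of supergravity on the dual seven-dimensional space, together with seven-dimensional vector multiplets on its singular loci. For types $D$ and $E$, where the dual space is not toric, we give the index and the Wilson lines of the twisted sectors in closed form. The same computation extends the results of Choi, Lee and Song for orthosymplectic $\CN=4,5$ theories from $k=\infty$ to every $k$.
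\end{abstract}

\section{Introduction}

The Chern-Simons descriptions of M2-branes \cite{ABJM,HLLLP} allow the AdS$_4$/CFT$_3$ correspondence to be tested on the protected spectrum. Bhattacharya and Minwalla \cite{BM} matched the superconformal index \cite{BBMR} of the $\CN=6$ theory with supergravity at infinite rank $N$ and infinite level $k$. Choi, Lee and Song \cite{CLS} did the same for unitary and orthosymplectic quivers with $\CN=4,5$ supersymmetry. They found that the $\CN=4$ theories require twisted sectors at the fixed loci of the orbifold.

Sending $k$ to infinity removes the monopole operators. These carry the momentum along the M-theory circle, and they also describe M2-branes wrapped on vanishing cycles. Kim \cite{Kim} included them in the $\CN=6$ index and checked the agreement in sectors of low flux. Imamura and Yokoyama \cite{IY1,IY2} made similar checks for unitary $\CN=4$ quivers and identified the twisted sectors with seven-dimensional vector multiplets. Cheon et al.\ \cite{Cheon} reduced the $\CN=5$ problem to the $\CN=6$ one, whose solution they assumed.

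Less is known away from circular quivers. There is an $\CN=3$ theory with an M-theory dual for every affine ADE diagram \cite{JT,GAH}, and for types $D$ and $E$ the dual geometry is not toric. The leading free energy of these theories was computed in \cite{CHJ} and matched with the volume for type $D$ in \cite{CJ}. Patra \cite{Patra} wrote their index as a sum of integrals and studied its large $N$ form, and limits of the index were considered in \cite{Comi}. On the gravity side there is a general formula of Eager and Schmude \cite{ES}. As far as we know, the sum over fluxes has not been carried out for types $D$ and $E$, nor for the orthosymplectic $\CN=4$ quivers.

In this paper we carry out these sums. Our main result is that, for every affine ADE diagram and every nonzero choice of levels orthogonal to the imaginary root,
\begin{equation}\label{main}
\lim_{N\to\infty}\CI_N=\PE\Big[I^{\rm grav}+\sum_c I^{\rm tw}_c\Big]
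\end{equation}
to all orders in all fugacities. Here $\PE$ is the plethystic exponential and $I^{\rm grav}$ is the single-particle supergravity index. The label $c$ runs over the irreducible components of the system of roots orthogonal to the levels. Each component gives a singular locus $S^3/\IZ_{n_c}$, and $I_c^{\rm tw}$ is the index of a vector multiplet of the corresponding ADE type on that locus, with a Wilson line. The orthosymplectic counterpart is \eqref{osp}.

The main step is to identify the sum over positive fluxes with the K-theoretic Donaldson-Thomas series of the quiver, twisted by a line bundle built from the levels. This line bundle removes all unstable representations. What remains is a sum over the roots of the affine diagram. Real roots give the wrapped M2-branes, and multiples of the imaginary root give the Kaluza-Klein modes.

We use the stratification methods of \cite{Reineke,ER,TW} and Nekrasov's formula \cite{Nekrasov}, proved by Okounkov \cite{Okounkov}. The relation of that formula to eleven-dimensional supergravity is due to \cite{Nekrasov,NO}, and it was recently applied to the M5-brane index in \cite{BuM}. Our physical inputs are the localization formula for the index and the Kaluza-Klein spectra of \cite{ES,IY2}.

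Section 2 sets up the theories and states the mathematical results that we quote. Section 3 treats the ADE theories, first in field theory and then in gravity. Section 4 treats the $\CN=4,5$ theories of \cite{CLS}, and section 5 lists some open problems. Two technical steps are derived in the appendices.

\section{Reviews}

\subsection{ADE Chern-Simons theories and their index}

Take an affine ADE diagram with nodes $a=0,\dots,r$, Cartan form $(d,d')$ and minimal imaginary root $\delta$, where $\delta_0=1$. The gauge group is $\prod_aU(N_a)$ with $N_a=N\delta_a$. The levels form a vector $k\neq0$ with $k\cdot\delta=0$. Each edge $e$ carries two chiral fields $A_e,B_e$ with opposite orientations, and each node carries an adjoint $\Phi_a$. We regard all these fields as the arrows $\rho$ of a symmetric quiver $Q$. The superpotential is
\begin{equation}
W=\sum_a\Tr\big(\Phi_a\mu_a-\tfrac12k_a\Phi_a^2\big),
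\end{equation}
where $\mu_a(A,B)$ is the complex moment map.

The index is $\Tr(-1)^Fx^{\epsilon_0+j}$, refined by topological fugacities $\zeta_a$ and flavor fugacities $\xi_e$. The fields $A_e,B_e,\Phi_a$ have weights $u_\rho=\sqrt x\,\xi_e,\ \sqrt x/\xi_e,\ x$, so that $W$ has weight $q=x^2$.

The $U$-type theories of \cite{CLS} are the case $\widehat A_{2m-1}$ with alternating levels $\pm k$. After a shift of $\Phi_a$ by $\mu_a/k_a$, their superpotential consists of mass terms and of quartic terms involving two adjacent edges. They therefore admit one more fugacity $y$, which replaces $\sqrt x$ by $\sqrt{xy}$ and $\sqrt{x/y}$ on alternate edges. Everything below includes this refinement.

We write $T$ for the torus acting on the arrows. Characters record the weights of functions, and a bar inverts all fugacities. We will use
\begin{equation}
g(u)=\frac u{1-u},\qquad v(\tau)=g(\tau)-g(q)=\frac{\tau-q}{(1-q)(1-\tau)} .
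\end{equation}

Define the matrices
\begin{equation}
M_{ab}=\sum_{\rho:a\to b}u_\rho,\qquad E=1-M+q\bar M^{T}-q,\qquad F=\frac{E}{1-q}.
\end{equation}
Localization \cite{Kim,IY3} gives the index as a sum over fluxes $m^a_i$,
\begin{align}
\CI_N&=\sum_m\frac{\varepsilon(m)}{|W_m|}\oint\prod_{a,i}\frac{dz^a_i}{2\pi iz^a_i}\big(\zeta_a(z_i^a)^{k_a}\big)^{m^a_i}
\PE\Big[\sum_aN_a-\sum_{a,b,i,j}F_{ab}\,x^{|m^a_i-m^b_j|}\frac{z^a_i}{z^b_j}\Big],\label{loc}\\
\varepsilon(m)&=\prod_{\rho:a\to b}(x/u_\rho)^{\frac12\sum_{ij}|m_i^a-m_j^b|}\prod_ax^{-\frac12\sum_{ij}|m_i^a-m_j^a|}.
\end{align}
Here $W_m$ is the Weyl group of the unbroken gauge group. The Haar measure of that group is contained in the plethystic exponential.

\subsection{Quiver representations}\label{sec:quiver}

A representation of $Q$ with dimension vector $d$ will be called a module if it satisfies the F-term equations. These say that $\Phi$ is an endomorphism and that $\mu_a=k_a\Phi_a$. Any family of representations carries tautological bundles $\CV_a$, and the levels define the line bundle
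\begin{equation}
L=\bigotimes_a(\det\CV_a)^{k_a}.
\end{equation}

Fix a generic real vector $\eta$. The slope of $d$ is the pair $(k\cdot d,\ \eta\cdot d)/|d|$, where $|d|=\sum_ad_a$, and slopes are ordered lexicographically. Two dimension vectors have equal slope only if they are proportional. A representation is semistable if no subrepresentation has smaller slope, and stable if every nonzero proper one has larger slope. We say $k$-semistable and $k$-stable when only the first entry of the slope is used. On a stable or $k$-stable module, $\Phi$ acts as a scalar $\phi$.

Let $\Delta$ be the finite root system. Its roots orthogonal to $k$ form a subsystem with irreducible components $\Delta_c$ of rank $r_c$. We set $\widehat\Delta_c=\Delta_c+\IZ\delta$. We need the following known facts.

\begin{enumerate}
\item[(i)] A stable module with $k\cdot d=0$ has $d=\delta$, or else $d$ is a positive root $\alpha$ of some $\widehat\Delta_c$. For each such $\alpha$ and each $\phi$ there is exactly one stable module \cite{CB1,BS}. The moment map is a submersion at stable points, so their moduli space $\CM(\alpha)$ is the $\phi$-line.

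The same classification holds for $k$-stable modules, with $\alpha$ restricted to the simple roots of the $\widehat\Delta_c$. At $\phi=0$, two non-isomorphic $k$-stable modules with $k\cdot d=k\cdot d'=0$ have $\dim{\rm Ext}^1=-(d,d')$ \cite{CB2}.

\item[(ii)] The stable modules of dimension $\delta$ form a smooth threefold $X$ with a holomorphic volume form of weight $q$. It is fibered over the $\phi$-line by ALE spaces, and the central fiber $X_0$ is the minimal resolution of the Kleinian singularity of type $\Delta$.

Let $\bar X_+$ be the moduli space of $k$-semistable modules of dimension $\delta$ with scalar $\Phi$. It is singular along one line $\ell_c$ for each $c$. Near $\ell_c$ it is the product of the $\phi$-line with the Kleinian singularity of type $\Delta_c$. The natural map $\pi:X\to\bar X_+$ resolves these singularities minimally \cite{Kronheimer,Nakajima}.

\item[(iii)] Normalize $\CV_0=\CO_X$. The functor $\mathcal F\mapsto R\Gamma(X,\oplus_a\CV_a\otimes\mathcal F)$ is a derived equivalence between sheaves on $X$ and modules. On $X_0$ this is the McKay correspondence \cite{KV,BKR,CI}. It lifts to $X$ by the graded Nakayama lemma, since both sides are flat over the $\phi$-line; see also \cite{QB}. The algebra defined by the F-terms is 3-Calabi-Yau. Thus ${\rm Ext}^\bullet$ between modules is computed by the usual four-term complex of nodes, arrows, relations and nodes \cite{Ginzburg}.

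\item[(iv)] The fixed locus $X^T$ lies in $X_0$. For type $A$ it consists of $r+1$ points. For types $D$ and $E$ the finite diagram has three arms of lengths $p_i-1$, where
\[
(p_1,p_2,p_3)=(2,2,r-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
The exceptional curve of the trivalent node is fixed pointwise, and both its normal weights are $x$. The $j$-th curve of an arm ends on an isolated fixed point with weights $(x^{-j},x^{j+1},x)$.
\end{enumerate}

\subsection{The Donaldson-Thomas index}\label{sec:DT}

Let $\CM$ be a smooth variety with compact $T$-fixed locus, and let $W$ be a function of weight $q$ on it. Write $\Lambda_{-s}\Omega=\sum_j(-s)^j\Omega^j$. The complex $(\Omega^\bullet,dW\wedge)$ gives the symmetrized virtual structure sheaf \cite{NO} of the critical locus:
\begin{equation}\label{crit}
(-x)^{\dim\CM}\chi(\CM,\Lambda_{-1/q}\Omega\otimes L)=\chi(\Crit W,\Ovir\otimes L).
\end{equation}
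The right side depends only on the fixed subscheme of $\Crit W$ and on the restrictions to it of $L$ and of the virtual tangent class $T\CM-q^{-1}\Omega$. This follows from virtual localization and Riemann-Roch \cite{GP,FG}, because a virtual class depends only on the scheme and on the K-theory class of its obstruction theory \cite{Thomas}. We refer to this property as locality.

On a threefold whose volume form has weight $q$, define
\begin{equation}
\CK=\CO+q\,\Omega^1-\Omega^2-q\,\Omega^3=-q^2\Lambda_{-1/q}\Omega .
\end{equation}
For $\IC^3$ with weights satisfying $u_1u_2u_3=q$, one has
\begin{equation}\label{vertex}
J_{\IC^3}\equiv\frac{\chi(\IC^3,\CK)}{1-q}=1+g(u_1)+g(u_2)+g(u_3)-g(q).
\end{equation}
In this notation Nekrasov's formula \cite[section 3]{Okounkov} reads
\begin{equation}\label{nek}
\sum_{n\ge0}(-z/x)^n\chi(\Hilb^n\IC^3,\Ovir)=\PE\Big[J_{\IC^3}\sum_{n\ge1}(1-q^{-n})z^n\Big].
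\end{equation}

\section{Indices for ADE theories}

\subsection{Field theory}

\paragraph{Large $N$ limit}
We begin with the factorization found in \cite{Kim,IYY}, and check that it holds order by order in $x$. The positive entries of $m^a$ form a partition $\lambda^a$, and the negative entries form a partition $\lambda'^a$. Since $\delta$ is a null vector of the Cartan form, $N$ drops out of $\varepsilon(m)$. We find $\varepsilon(m)=\varepsilon_\lambda\varepsilon_{\lambda'}$, with
\begin{equation}\label{eps}
\varepsilon_\lambda=\prod_ax^{n_{aa}}\prod_{\rho:a\to b}(u_\rho/x)^{n_{ab}},\qquad n_{ab}=\sum_{i,j}\min(\lambda_i^a,\lambda_j^b).
\end{equation}

For each $l$, collect the heights of the $l$-th columns of the $\lambda^a$ into a vector $h$. The $x$-degree of $\varepsilon_\lambda$ is then $\frac12\sum_h(h,h)$. The Chern-Simons factor is charged under the center of the unbroken group, and its charge must be cancelled by letters. A charged letter has degree at least $\frac12$ and cancels at most two units. A flux therefore contributes only in degrees at least
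\begin{equation}\label{bound}
\sum_h\Big[\tfrac12(h,h)+\tfrac14\sum_a|k_a|h_a\Big],
\end{equation}
summed over the columns of $\lambda$ and $\lambda'$. The Cartan form is positive definite modulo $\delta$, and $k\ne0$. Hence each order in $x$ involves a finite set of pairs $(\lambda,\lambda')$, independent of $N$.

Let $U_a$ be the holonomy in the zero-flux block, and put
\[
S_a=\sum_{m_i^a\ne0}x^{|m^a_i|}z^a_i,\qquad \tilde S_a=\sum_{m_i^a\ne0}x^{|m^a_i|}/z^a_i .
\]
The letters involving this block combine into
\begin{equation}
-\sum_{a,b}F_{ab}\big[(\Tr U_a+S_a)(\Tr U_b^{-1}+\tilde S_b)-S_a\tilde S_b\big].
\end{equation}
Any fixed moment of the traces $\Tr U_a^n$ is exactly Gaussian once $N$ is large enough \cite{DE}. We may therefore shift the traces and integrate over them. In the remaining letters this replaces $x^{|m-m'|}$ by $x^{|m-m'|}-x^{|m|+|m'|}$, which vanishes for fluxes of opposite sign. Thus
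\begin{equation}
\lim_{N\to\infty}\CI_N=\CI^0\,\CI^+\,\CI^-,\qquad \CI^0=\prod_{n\ge1}\frac1{\det F(x^n,\xi^n,y^n)} .
\end{equation}

The positive factor is
\begin{align}
\CI^+&=\sum_\lambda\frac{\varepsilon_\lambda\zeta^{d}}{|W_\lambda|}\oint\prod_{a,i}\frac{dz^a_i}{2\pi iz_i^a}(z^a_i)^{k_a\lambda^a_i}\,
\PE\Big[\ell(\lambda)-\sum_{a,b}E_{ab}H_{ab}\Big],\label{Iplus}\\
H_{ab}&=\sum_{i,j}\frac{x^{|\lambda_i^a-\lambda_j^b|}-x^{\lambda_i^a+\lambda_j^b}}{1-q}\,\frac{z_i^a}{z_j^b},
\end{align}
where $d_a=|\lambda^a|$ and $\ell(\lambda)$ is the total number of parts. The factor $\CI^-$ follows from $\CI^+$ by inverting $\zeta$ and $\xi$. We denote this operation by ``c.c.''

\paragraph{Monopoles as quiver representations}
All fluxes with the same total charge $d$ can be combined into a single integral over $\prod_aU(d_a)$. Introduce $V_a=w^a_1+\dots+w^a_{d_a}$ and the Euler form of $Q$,
\[
\langle d,d'\rangle=\sum_ad_ad'_a-\sum_{\rho:a\to b}d_ad'_b ,
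\]
which is symmetric. Consider
\begin{equation}\label{D}
D_d=\frac1{\prod_ad_a!}\oint\prod_{a,i}\frac{dw_i^a}{2\pi iw^a_i}(w_i^a)^{k_a}\,
\PE\Big[|d|-(1-s)\sum_{a,b}(1-M)_{ab}V_a\bar V_b\Big].
\end{equation}
This is defined as a series in independent variables $s$ and $u_\rho$, and it sums to a rational function. We show in appendix \ref{app:A} that
\begin{equation}\label{strings}
\CI^+=\sum_d(-x)^{-\langle d,d\rangle}D_d\big|_{s=1/q}\,\zeta^d .
\end{equation}

\paragraph{Wall crossing}
The integral \eqref{D} is an Euler characteristic on a space of quiver representations, so it can be split over Harder-Narasimhan strata. Because of the twist by $L$, a stratum contributes only if all its semistable factors satisfy $k\cdot d=0$. The result, derived in appendix \ref{app:B}, is a product over primitive dimension vectors,
\begin{equation}\label{rays}
\CI^+=\prod_{\gamma:\ k\cdot\gamma=0}\CD_\gamma(\zeta^\gamma),\qquad \CD_\gamma(0)=1 .
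\end{equation}

To compute one factor, choose a node $o$ with $\gamma_o\ne0$. Consider semistable representations of $Q$ of dimension $n\gamma$, together with a vector at $o$ that lies in no proper subrepresentation of the same slope. They form a smooth variety $\CM_n$ of dimension $n\gamma_o-\langle n\gamma,n\gamma\rangle$ \cite{ER}. It is projective over a cone, so its fixed locus is compact. Appendix \ref{app:B} and \eqref{crit} give
\begin{equation}\label{frame}
\frac{\CD_\gamma(z)}{\CD_\gamma(q^{-\gamma_o}z)}=\CP_\gamma(z)\equiv\sum_{n\ge0}z^n(-x)^{-n\gamma_o}\chi\big(\Crit W|_{\CM_n},\Ovir\otimes L\big).
\end{equation}
This relation determines $\CD_\gamma$ recursively. By (i), the critical loci with $n>0$ are empty unless $\gamma$ is a root. For every other $\gamma$ we have $\CD_\gamma=1$.

\paragraph{Real roots}
Let $\alpha$ be a positive root of $\widehat\Delta_c$. Let $\tau_\alpha$ be the weight of the coordinate on the line $\CM(\alpha)$, and let $w_\alpha$ be the weight of $L$ at its origin.

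Tensoring with the universal module sends finite length sheaves on this line to semistable modules. The functor is exact and is a bijection on simple objects. On these it preserves ${\rm Hom}$. It also preserves ${\rm Ext}^1$, which is the tangent space of $\CM(\alpha)$ for equal points and vanishes for different values of $\phi$. Since ${\rm Ext}^2=0$ on a line, the five lemma shows that the functor is an equivalence preserving ${\rm Ext}^1$.

It follows that the Quot scheme of length $n$ quotients of $\CO_\IC^{\alpha_o}$ maps to $\Crit W|_{\CM_n}$ bijectively on points and on tangent spaces. The Quot scheme is smooth, so this map is an isomorphism. Since $k\cdot\alpha=0$, the bundle $L$ is trivial on it, with weight $w_\alpha^n$.

The same Quot scheme is the framed moduli space of the quiver with one node, one loop of weight $\tau_\alpha$, no superpotential and $\alpha_o$ framing vectors. By locality and \eqref{frame}, $\CD_\alpha(z)=\CD_{\rm loop}(w_\alpha z)$.

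We can find $\CD_{\rm loop}$ using a single framing vector. The framed moduli space is then $\IC^n$ with weights $\tau,\dots,\tau^n$, and the $q$-binomial theorem gives
\[
\frac{\CD_{\rm loop}(z)}{\CD_{\rm loop}(z/q)}=\sum_nz^n\prod_{j=1}^n\frac{1-\tau^j/q}{1-\tau^j}=\PE\Big[\frac{1-\tau/q}{1-\tau}\,z\Big].
\]
Therefore
\begin{equation}\label{real}
\CD_\alpha(z)=\PE\big[v(\tau_\alpha)\,w_\alpha z\big].
\end{equation}

\paragraph{Imaginary root}
Take $\gamma=\delta$ and $o=0$. By (i), a semistable module of dimension $n\delta$ is an iterated extension of points of $X$. By (iii) it is a sheaf $\mathcal F$ of length $n$, and the framing is a surjection $\CO_X\to\mathcal F$. This holds in families, so $\Crit W|_{\CM_n}=\Hilb^nX$ as a scheme.

Fact (iii) also identifies the virtual tangent class with the usual one, $\chi(\CO,\mathcal F)+\chi(\mathcal F,\CO)-\chi(\mathcal F,\mathcal F)$. Since $k\cdot\delta=0$, the bundle $L$ is induced from its namesake on $X$ through the symmetric product.

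A fixed subscheme splits into pieces supported on the components of $X^T$. By locality, $\CP_\delta$ is a product of factors that depend only on the formal neighborhoods of these components. An isolated fixed point has the same neighborhood as the origin of $\IC^3$.

For types $D$ and $E$ there is also the fixed curve. Its two normal weights are equal, so its attracting set is an open subset isomorphic to a rank two vector bundle over $\IP^1$. This subset is toric even though $X$ is not, and on it we can localize further to two points.

Thus $\CP_\delta$ is a product of copies of \eqref{nek}, each with $z$ multiplied by the local weight of $L$. The exponents add up to an Euler characteristic on $X$, and \eqref{frame} gives
\begin{equation}\label{imag}
\CD_\delta(z)=\PE\Big[\sum_{n\ge1}J_nz^n\Big],\qquad J_n=\frac{\chi(X,\CK\otimes L^n)}{1-q}.
\end{equation}

\paragraph{Zero flux}
We now check that the neutral factor fits the same pattern,
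\begin{equation}\label{zero}
\CI^0=\PE[J_0-1].
\end{equation}
We compute $J_0$ from \eqref{vertex}. The two ends of each of the $r$ compact curves contribute $g(u)+g(1/u)=-1$.

Let $\mathsf A$ be the adjacency matrix of the diagram, with entries weighted by $\xi_e^{\pm1}$. For $y=1$ we have $(1+x)F=1+x-\sqrt x\,\mathsf A$. Its determinant is
\begin{equation}
(1-u_+)(1-u_-)\quad\text{for type }A,\qquad \frac{\prod_i(1-x^{p_i})}{1-x}\quad\text{for types }D,E.
\end{equation}
Here $u_\pm$ are the weights of the two cycles around the quiver. The second formula holds because the eigenvalues of $\mathsf A$ are $\pm2$ and $2\cos(\pi j/p_i)$ with $0<j<p_i$.

Using $\prod_n(1+x^n)=\PE[v(x)]$, we find that the exponent on both sides of \eqref{zero} is
\begin{equation}
(r+1)v(x)+g(u_+)+g(u_-)\qquad\text{or}\qquad(r+1)v(x)+\sum_ig(x^{p_i})-g(x),
\end{equation}
respectively.

For the $U$-type theories with $y\ne1$, the determinant computed in \cite{CLS} replaces $(r+1)v(x)$ by $m\,v(xy)+m\,v(x/y)$. The same happens in $J_0$. Indeed, $X$ is then a toric small resolution of $z_+z_-=z_1^mz_2^m$, and its third weight is $xy$ at $m$ fixed points and $x/y$ at the other $m$.

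\paragraph{Result}
Collecting \eqref{rays}, \eqref{real}, \eqref{imag} and \eqref{zero}, we obtain $\lim_{N\to\infty}\CI_N=\PE[I_{\rm sp}]$ with
\begin{equation}\label{FT}
I_{\rm sp}=J_0-1+\Big(\sum_{n\ge1}J_n\zeta^{n\delta}+\sum_c\sum_{0<\alpha\in\widehat\Delta_c}v(\tau_\alpha)\,w_\alpha\zeta^\alpha+\text{c.c.}\Big).
\end{equation}

\subsection{Gravity}

\paragraph{Geometry}
The M2-branes probe the hyperk\"ahler cone \cite{JT,GAH,CJ}
\begin{equation}
Y=\{\mu_a=k_a\phi\}\,/\!/\,G',\qquad G'=\Big\{(g_a)\in\prod_aGL(\delta_a):\ \prod_a(\det g_a)^{k_a}=1\Big\}.
\end{equation}
The dual background is AdS$_4$ times the link of $Y$. The residual $\IC^*$ acting on $Y$ rotates the M-theory circle, and we weight its charge $n$ by $\zeta^{n\delta}$.

Let $Y_\pm$ be the open set on which some function of positive or negative charge is nonzero. It is the $\IC^*$-bundle associated with $L$ over the moduli space $\bar X_\pm$ of $(\pm k)$-semistable modules. Transposition exchanges $\bar X_+$ with $\bar X_-$ and acts as c.c.

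A module of dimension $\delta$ with $\phi\ne0$ is semistable for both signs, because the trace of the F-terms gives $k\cdot d'=0$ for each submodule. For $\phi=0$ a module of dimension $\delta$ is simple or nilpotent. A simple module is again semistable for both signs. A nilpotent one cannot be, since it would then admit a nonvanishing invariant of positive degree.

Hence $Y^\circ=Y\setminus\{0\}$ is covered by $Y_+$ and $Y_-$. The complement of $Y_+$ is the $\IC^*$-bundle over the compact curve of nilpotent modules in $\bar X_-$.

\paragraph{Untwisted sector}
Let $\Omega'$ be the rank three bundle of one-forms on $Y^\circ$ that annihilate the dilatation vector. Let $C^j$ be the part of positive R-charge in the character $\chi(Y^\circ,\Lambda^j\Omega')$. The supergravity index of \cite{ES} is
\begin{equation}\label{ES}
(1-q)\,I^{\rm grav}=-q\,b_2+C^0+q\,C^1-C^2-q\,C^3 ,
\end{equation}
where $b_2=b_2(Y^\circ)$ counts the Betti multiplets. This is their equation (2.3), assembled into Euler characteristics by Kodaira-Nakano vanishing as in their section 3.4. When $Y^\circ$ has orbifold points, we define the untwisted sector by using orbifold forms in \eqref{ES}. For a quotient of $S^7$ this is the usual projection onto invariant gravitons.

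In K-theory, $\Omega'$ restricts on $Y_\pm$ to the pullback of $\Omega^1$ from $\bar X_\pm$. Split the cohomology of $Y^\circ$ into that of $Y_+$ and the part supported on the complement. Applying Serre duality to the latter, we get at charge $n\ge0$
\begin{equation}\label{MV}
\chi(Y^\circ,\Lambda^j\Omega')_n=\chi(\bar X_+,\Omega^j\otimes L^n)-\overline{\chi(\bar X_-,\Omega^{3-j}\otimes L^{-n})}.
\end{equation}

Next we compare $\bar X_+$ with $X$. The sheaf $\pi_*\Omega^j$ is the sheaf of orbifold forms. On the minimal resolution of a Kleinian singularity of rank $r_c$, the only higher cohomology of forms is $H^1(\Omega^1)=\IC^{r_c}$, spanned by Chern classes \cite{BW}. If $\tau_c$ is the weight of the coordinate on $\ell_c$ and $w_c$ is the weight of $L$ at its origin, then
\begin{equation}\label{res}
\chi(X,\Omega^j\otimes L^n)=\chi(\bar X_+,\Omega^j\otimes L^n)-\sum_cr_cw_c^n\,\frac{\delta_{j,1}+\tau_c\delta_{j,2}}{1-\tau_c}.
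\end{equation}

We can now extract the positive part of \eqref{MV}. In the fixed point formula for $\chi(X,\Lambda_{-s}\Omega\otimes L^n)$, every factor $(1-su)/(1-u)$ stays finite as $x\to0$. The weight of $L$ at a fixed point has positive degree, because semistability provides a nonconstant homogeneous semi-invariant that does not vanish there.

For $n>0$, the first term of \eqref{MV} therefore contains only positive powers of $x$, and the second only negative powers. For $n=0$ the same is true up to constants. The limit $x\to0$ of $\chi(X,\Lambda_{-s}\Omega)$ is the Poincar\'e polynomial $1+rs$. By \eqref{res}, the constant terms of $\chi(\bar X_+,\Omega^j)$ for $j=0,1,2,3$ are then $1,-b,0,0$, where $b=r-\sum_cr_c=b_2(\bar X_+)$.

The complement of $Y_+$ has complex codimension two, so the Gysin sequence gives $b_2=b-1$. The constants in \eqref{ES} add up to $-q(b-1)-(1-qb)=q-1$. We conclude that
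\begin{equation}\label{grav}
I^{\rm grav}=\bar J_0-1+\Big(\sum_{n\ge1}\bar J_n\zeta^{n\delta}+\text{c.c.}\Big),\qquad \bar J_n=J_n-\sum_cr_cw_c^n\,v(\tau_c).
\end{equation}
If no finite root is orthogonal to $k$, the link is smooth and \eqref{grav} is exactly \eqref{FT}.

\paragraph{Twisted sector}
In general we have to identify the difference between \eqref{FT} and \eqref{grav}. Take a $T$-fixed stable module of dimension $\alpha\in\widehat\Delta_c$, or one of dimension $\delta$ lying over $\ell_c$. Filter it equivariantly by $k$-stable modules.

By (i), factors belonging to different components have no extensions, and neither does a factor of dimension $\delta$ with any other factor. The module is indecomposable, so all its factors correspond to simple roots of $\widehat\Delta_c$. Their multiplicities are fixed by $\alpha$.

The weight of $L$ is multiplicative in such a filtration. Hence $\alpha\mapsto w_\alpha$ extends to a character of the root lattice of $\widehat\Delta_c$, with value $w_c$ at $\delta$. A stable module and its factors have the same $\phi$, so $\tau_\alpha=\tau_c$. We can therefore write
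\begin{equation}\label{P}
w_\alpha\zeta^\alpha=\tau_c^{P(\alpha)/2}\,\tilde\zeta^\alpha ,\qquad n_c\equiv P(\delta),
\end{equation}
where $P$ is an integer-valued linear function on this lattice and $\tilde\zeta$ absorbs the flavor fugacities. For $y=1$ we have $\tau_c=x$; the $U$-type weights are given in section \ref{sec:U}. By semistability, $P\ge0$ on positive roots and $n_c>0$.

The singular surface of $Y^\circ$ over $\ell_c$ has two charts $\IC\times\IC^*$. Their fiber coordinates each have degree $n_c/2$, so their product is $\phi^{n_c}$. The surface is thus $(\IC^2\setminus0)/\IZ_{n_c}$, and the link has a singularity of type $\Delta_c$ along $S^3/\IZ_{n_c}$.

Subtracting \eqref{grav} from \eqref{FT} gives $I_{\rm sp}-I^{\rm grav}=\sum_cI_c^{\rm tw}$, with
\begin{equation}\label{tw}
I_c^{\rm tw}=v(\tau_c)\sum_{\beta\in{\rm adj}_c}\ \sum_{n\in\IZ}\tau_c^{|P(\beta)+nn_c|/2}\,\tilde\zeta^{\beta+n\delta}.
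\end{equation}
Here $\beta$ runs over the weights of the adjoint representation of type $\Delta_c$. The nonzero weights come from the real roots in \eqref{FT}, and the $r_c$ zero weights come from \eqref{res}.

A seven-dimensional vector multiplet on AdS$_4\times S^3$ gives one half-BPS multiplet for each isometry spin $l=0,\frac12,1,\dots$, with primary of dimension $l+1$ \cite{IY2}. Each component of that spin contributes $\tau^{l}(\tau-q)/(1-q)$ to the index. Summing over $l$, the modes with charge $P$ along the Hopf fiber contribute $v(\tau)\tau^{|P|/2}$.

On $S^3/\IZ_{n_c}$, with a Wilson line acting on the root $\beta$ by $e^{2\pi iP(\beta)/n_c}$, the surviving charges are $P(\beta)+n_c\IZ$. This reproduces \eqref{tw} and completes the derivation of \eqref{main}.

\subsection{Explicit formulas for types $D$ and $E$}

The diagram is a tree, so we may set $\xi_e=1$. Let $\kappa$ be the dominant Weyl conjugate of $k$, regarded as a weight of the finite root system. Its components are the degrees of $L$ on the exceptional curves \cite{Kronheimer}. Label the trivalent node by $*$ and the nodes of the $i$-th arm, counted outwards, by $ij$.

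Away from the exceptional curves of $X_0$, a power of $L$ is equivariantly trivial. Hence $L$ corresponds to a rational combination of these curves, with coefficients $-C^{-1}\kappa$, where $C$ is the finite Cartan matrix. Its weights on the fixed components in (iv) are therefore $x^{\nu_*}$ and $x^{\nu_{ij}}$, with
\begin{equation}
\nu_*=(C^{-1}\kappa)_*,\qquad \nu_{ij}=\nu_*+\sum_{l\le j}l\,\kappa_{il}.
\end{equation}
Summing \eqref{vertex} over the fixed locus gives
\begin{equation}\label{DE}
J_n=x^{n\nu_*}\big[n\kappa_*+1+2g(x)+2v(x)\big]+\sum_{i=1}^3\sum_{j=1}^{p_i-1}x^{n\nu_{ij}}\big[g(x^{j+1})-g(x^j)+v(x)\big],
\end{equation}
where $v(x)=x/(1-x^2)$.

The components $c$ correspond to the connected pieces of the subdiagram on which $\kappa$ vanishes. We have $n_c=2\nu_a$ for any node $a$ of that piece. The Wilson lines are given by
\begin{equation}\label{wilson}
P(\alpha)=\alpha_0\,n_c+\frac12\sum_{\beta\in\Delta,\ \beta>0}|k\cdot\beta|\,(\alpha,\beta),\qquad\alpha\in\widehat\Delta_c .
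\end{equation}
This generalizes the linking number rule of \cite{IY1}.

To prove \eqref{wilson}, first take $k=\kappa$. Then $P$ vanishes on $\Delta_c$, whose simple roots have level zero. The sum in \eqref{wilson} is proportional to $k\cdot\alpha$, so it vanishes too.

Any $k$ is reached from $\kappa$ by reflections at nodes $a\ne0$ whose current level $k_a$ is positive. Such a reflection replaces the space $V_a$ of a semistable module by the kernel of the surjection $\oplus_{b\sim a}V_b\to V_a$, and it preserves semistability for the reflected levels \cite{SY}. The character of the new space is $x^{-1/2}\sum_{b\sim a}V_b-x^{-1}V_a$. So $P$ changes by $-k_a(\alpha,e_a)$, where $e_a$ is the simple root. The right side of \eqref{wilson} changes by the same amount, since the reflection permutes the positive roots other than $e_a$.

\paragraph{A check}
Consider $\widehat D_4$ with $k_*=1$, $k_0=-2$ and the other levels zero. There are three $A_1$ loci, each with $n_c=4$. Equations \eqref{FT} and \eqref{DE} predict that the coefficient of $\zeta^\delta$ in $\CI^+$ is
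\begin{equation}
x^2\big[2-g(x)+3g(x^2)+5v(x)+3v(x)^2\big]=2x^2+4x^3+5x^4+\cdots .
\end{equation}

This can be compared with \eqref{Iplus} by hand. The flux $\lambda^*=(2)$ starts at order $x^5$. For $\lambda^*=(1,1)$, let $[n]$ be the $SU(2)$ character of dimension $n+1$, with $[-1]=0$. Put $h_0=1$ and $h_n=x^{n/2}(1-x)([n]-x[n-2])$ for $n\ge1$. The integral is the singlet part of
\[
\PE\big[q(5+[2])\big]\Big(\sum_nh_n^2\Big)^3\sum_nh_nh_{n+2},
\]
which indeed begins $2x^2+4x^3+5x^4$.

\section{Indices for $\CN=4,5$ theories}

We now return to the theories of \cite{CLS}, with the fugacities used there. In this section $k$ is a positive integer, $\zeta=\xi=1$, and $\tau_1=xy$, $\tau_2=x/y$.

\subsection{$U$-type}\label{sec:U}

This is a special case of section 3. We spell it out because the orthosymplectic index is built from it.

\paragraph{Gravity}
The cone is $\IC^4/(\IZ_m\times\IZ_{mk})$. If the coordinates of $\IC^4$ have weights $t_1,\dots,t_4$, the index for $S^7$ \cite{BBMR} is
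\[
\frac{1-q^2+q\sum_i(t_i-t_i^{-1})}{(1-q)\prod_i(1-t_i)}-1 ,\qquad t_1t_2=\tau_1,\quad t_3t_4=\tau_2 .
\]
Its part with Hopf charges $P_1,P_2$ in the two factors $\IC^2$ is
\begin{equation}
\tau_1^{|P_1|/2}\tau_2^{|P_2|/2}\big[1+\delta_{P_2,0}\,v(\tau_1)+\delta_{P_1,0}\,v(\tau_2)\big]-\delta_{P_1,0}\delta_{P_2,0}.
\end{equation}
The orbifold keeps $P_1\in m\IZ$ and $P_1+P_2=nmk$, where $n\in\IZ$ is the momentum on the M-theory circle.

\paragraph{Twisted sector}
The roots orthogonal to the levels form $A_{m-1}\times A_{m-1}$. A simple root of the $c$-th affine system consists of two adjacent nodes, joined by an edge whose fields have weight $\sqrt{\tau_c}$. Its moduli line has coordinate $A_eB_e$, of weight $\tau_c$. The bundle $L$ is generated by the $k$-th power of the arrow pointing to the node of positive level. Thus \eqref{P} holds with $P=k$ on each simple root, and $n_c=mk$.

\paragraph{Result}
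The gravitons and twisted states of positive monopole charge add up to
\begin{equation}\label{Ik}
I^+_k=\sum_{n\ge1}\sum_{l\in\IZ}\tau_1^{m|l|/2}\tau_2^{m|nk-l|/2}+m\sum_{c=1,2}v(\tau_c)\,g(\tau_c^{k/2}).
\end{equation}
Section 3 gives $\CI^+=\PE[I_k^+]$, and the full single-particle index is
\begin{equation}
I^U_{\rm sp}=2g(x^m)+m\,v(\tau_1)+m\,v(\tau_2)+2I_k^+ .
\end{equation}
The first three terms are the $k=\infty$ result of \cite{CLS}.

\subsection{$OSp$-type}

\paragraph{Field theory}
The gauge group is $[O(2N)_{2k}\times Sp(2N)_{-k}]^m$. Each edge of the circular quiver carries one chiral field, whose weight alternates between $\sqrt{\tau_1}$ and $\sqrt{\tau_2}$. The case $m=1$ is the $\CN=5$ theory. We extend the reduction of \cite{Cheon}, which was given for $m=1$ and $y=1$.

The Weyl group makes all fluxes non-negative, so they form a single partition $\lambda^a$ at each node. Put
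\[
Z_a=\Tr U_a+\sum_ix^{\lambda_i^a}(z^a_i+1/z_i^a),
\]
where $U_a$ is the zero-flux block. A weight $(z_iz_j)^{\pm1}$ sees the flux $\lambda_i+\lambda_j$. An edge with letter index $f$ therefore contributes
\begin{equation}
f\,Z_aZ_b+(1-q)f\,(H_{ab}+H_{ba}).
\end{equation}
Apart from the Cartan constant, a vector multiplet contributes
\begin{equation}
-\tfrac12\big(Z_a^2\mp Z_a^{(2)}\big)-(1-q)H_{aa}.
\end{equation}
Here $Z_a^{(2)}$ is $Z_a$ with all variables squared, and the upper sign is for $O(2N)$.

The traces of $U_a$ are again Gaussian at large rank \cite{DE}, and they enter only through $Z_a$. Shifting them factors out the $k=\infty$ index of \cite{CLS}. What remains is the integrand of \eqref{Iplus} for the $U$-type quiver at level $2k$.

Summing $|\rho(m)|$ over the weights and roots gives the zero-point factor $\varepsilon_\lambda x^{d_O-d_{Sp}}$, where $d_O$ and $d_{Sp}$ are the total fluxes on the two kinds of nodes. Its degree is non-negative, because each column satisfies
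\[
\tfrac12(h,h)=\tfrac12\sum_{\text{edges }ab}(h_a-h_b)^2\ge h_{Sp}-h_O .
\]
All levels are nonzero, so the second term in \eqref{bound} still justifies the large $N$ limit. After the shift, the overall $U(1)$ integral imposes $d_O=d_{Sp}$, and the extra power of $x$ disappears. The large $N$ index is therefore the plethystic exponential of
\begin{equation}\label{osp}
I^{OSp}_{\rm sp}=g(x^m)+m\sum_{c=1,2}\frac{\tau_c\,v(\tau_c)}{1+\tau_c}+I^+_{2k},
\end{equation}
where the first two terms are those found in \cite{CLS}.

\paragraph{Gravity}
The orbifold group is that of the $U$-type theory at level $2k$, extended by an element $\sigma$ that acts on each $\IC^2$ as $(z,z')\mapsto(z',-z)$. It reverses $P_1$ and $P_2$. On each $SU(m)$ multiplet we take it to act by charge conjugation, as the $k=\infty$ spectrum of \cite{CLS} requires.

Thus $\sigma$ exchanges the states of positive and negative monopole charge. Their invariant combinations give one copy of $I^+_{2k}$.

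It remains to project the neutral states. The trace of $\sigma$ over the gravitons follows from the $S^7$ index with $t_i=\pm i\sqrt{\tau_c}$. The invariant neutral gravitons give
\begin{equation}
g(x^m)+\frac12\Big[v(\tau_1)+v(\tau_2)-\frac{\tau_1+\tau_2}{(1+\tau_1)(1+\tau_2)}\Big]=g(x^m)+\sum_c\frac{\tau_c\,v(\tau_c)}{1+\tau_c}.
\end{equation}
In a twisted sector, both the Cartan generators and the function $zz'$ are odd under $\sigma$. Only odd powers of $zz'$ survive, and they give $(m-1)\tau_cv(\tau_c)/(1+\tau_c)$. The sum of all these contributions is \eqref{osp}, for every $m$ and $k$.

As a check, the theory with $m=k=1$ is expected to be dual to the $\CN=6$ theory at level four \cite{Cheon}. At $y=1$, our formulas for the two single-particle indices both begin $4x+12x^2+12x^3$.

\section{Conclusion}

We have summed all monopole contributions to the large $N$ index of the affine ADE Chern-Simons quivers and of the orthosymplectic $\CN=4,5$ quivers, and matched them with the M-theory spectrum. The answer is organized by the affine roots orthogonal to the levels. The Fock space structure was not assumed. It comes from the factorization \eqref{rays} and from the two local formulas \eqref{real} and \eqref{imag}.

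Several questions remain open. We read off the Wilson lines \eqref{wilson} from the field theory. For type $E$ it would be interesting to derive them independently from the three-form background. We also took the ranks to be exactly $N\delta_a$. Other ranks multiply the $\zeta_a$ by powers of $x$, which should describe fractional M2-branes, but the bound \eqref{bound} must then be reconsidered. Finally, our argument uses the Gaussian integral over the zero-flux block, and it does not give the finite $N$ corrections from wrapped M5-branes.

\appendix

\section{Fluxes and nilpotent orbits}\label{app:A}

We derive \eqref{strings}. The partitions arise as Jordan types, as they do in Hua's formula for Kac polynomials \cite{Hua}.

Let $G=\prod_aGL(d_a)$, with Lie algebra $\mathfrak g$. Give the coordinates on $\mathfrak g$ the weight $s=x^{-2}$. At each order in the $u_\rho$, \eqref{D} is the Hilbert series of $(\mathsf F\otimes\IC[\mathfrak g])^G$ for a finite-dimensional graded virtual representation $\mathsf F$. This is a finitely generated module over $\IC[\mathfrak g]^G$.

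By the Grothendieck-Serre formula, the expansion of such a Hilbert series at $s=\infty$ is the Euler characteristic of local cohomology at the origin of $\mathfrak g/\!/G$. Equivalently, it is the $G$-invariant Euler characteristic on $\mathfrak g$ with supports in the nilpotent cone. That is a sum over the nilpotent orbits, which are labelled by partitions $\lambda^a$ of the $d_a$.

On the maximal torus of the stabilizer of a nilpotent element in $G\times\IC^*$, we have
\[
V_a=\sum_iz_i^a\big(x^{1-\lambda_i^a}+x^{3-\lambda_i^a}+\dots+x^{\lambda_i^a-1}\big).
\]
Hence $L$ becomes $\prod(z^a_i)^{k_a\lambda_i^a}$, and
\begin{equation}\label{HH}
(1-s)V_a\bar V_b=H_{ab}-s\bar H_{ba}.
\end{equation}
By $sl_2$ representation theory, the dual of the centralizer has character $\sum_aH_{aa}$, and the conormal space of the orbit has character $s\sum_a\bar H_{aa}$.

Cohomology supported on the orbit contributes $\Sym\mathsf N\otimes\det\mathsf N$ in degree $\dim\mathsf N$, where $\mathsf N$ is the normal space. This is $\PE[s\sum_a\bar H_{aa}]$ expanded at small $x$. Taking $G$-invariants gives an integral over the reductive part of the centralizer, with the exterior algebra of the dual of its unipotent radical inserted. This supplies the factor $\PE[\ell(\lambda)-\sum_aH_{aa}]/|W_\lambda|$. The orbit therefore contributes
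\begin{equation}
\frac1{|W_\lambda|}\oint\prod\frac{dz^a_i}{2\pi iz^a_i}(z_i^a)^{k_a\lambda^a_i}\,
\PE\Big[\ell(\lambda)-\sum_{a,b}(1-M)_{ab}H_{ab}+\bar\Theta\Big],
\end{equation}
where $\Theta=q\sum_{a,b}(1-\bar M)_{ab}H_{ba}$.

Now use $\PE[\bar\Theta]=(-1)^{{\rm rk}\,\Theta}\det\Theta\,\PE[\Theta]$. The exponent becomes $\ell(\lambda)-\sum E_{ab}H_{ab}$, as in \eqref{Iplus}.

For the prefactor, $H_{ab}$ has rank $n_{ab}$, and its determinant is $x^{d_ad_b-n_{ab}}$ times a monomial in $z$. These monomials cancel because $Q$ is symmetric. Also ${\rm rk}\,\Theta=\sum_h\langle h,h\rangle\equiv\langle d,d\rangle$ modulo 2. Comparing with \eqref{eps}, we find
\begin{equation}
(-1)^{{\rm rk}\,\Theta}\det\Theta=(-x)^{\langle d,d\rangle}\varepsilon_\lambda .
\end{equation}
This proves \eqref{strings} for independent $u_\rho$. The finitely many integrals \eqref{Iplus} with given $d$ are regular for $0<|u_\rho|,|x|<1$, so we may specialize to the physical weights.

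\section{Stratification formulas}\label{app:B}

We derive \eqref{rays} and \eqref{frame}, using the strata of \cite{Reineke,ER} and the local cohomology method of \cite{TW}. The variables $s$ and $u_\rho$ are independent until the last step.

Let $R$ be the space of representations of $Q$ of dimension $d$. Then $R\oplus\mathfrak g$ is the corresponding space for the quiver $Q^\sharp$, obtained by adding a loop $t$ of weight $s$ at each node. Equation \eqref{D} says that
\[
D_d=\chi(R\oplus\mathfrak g,\Lambda_{-s}R^*\otimes L)^G .
\]
Define $D_d^{\rm ss}$ by restricting to the semistable locus of $Q^\sharp$. It is a rational function, since the quotient of that locus is projective over a cone.

\paragraph{Harder-Narasimhan strata}
Every representation has a unique filtration with semistable factors of dimensions $d_1,\dots,d_l$ and strictly increasing slopes, where the first factor is a subrepresentation. The corresponding stratum is $G\times_{\mathsf P}\mathsf U$. Here $\mathsf P$ is parabolic and $\mathsf U$ is a vector bundle over the product of the semistable loci. Let $V^{(i)}$ denote the character of the $i$-th factor.

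Cohomology supported on the stratum is computed as in appendix \ref{app:A}. It involves the normal bundle, the fiber coordinates of $\mathsf U$, and the dual of the unipotent radical of $\mathsf P$. All their weights lie in $V^{(j)}\bar V^{(i)}$ with $j>i$. So we must expand the off-diagonal part of the integrand of \eqref{D} in these ratios, and then take the invariant Euler characteristic on the product of semistable loci.

For a weight $w$ of $V^{(i)}\bar V^{(j)}$ with $i<j$, the factor $(1-suw)/(1-uw)$ starts with $s$, and the factor $(1-w)/(1-sw)$ starts with $1/s$. The other factors start with 1. The leading term of the expansion is therefore $s^{-\sum_{i<j}\langle d_i,d_j\rangle}$.

Only terms that are neutral under the center of the Levi subgroup contribute. Assign to $V^{(i)}$ the degree $k\cdot d_i/|d_i|$. Every term of the expansion has non-negative degree, while $L$ has degree $\sum_i(k\cdot d_i)^2/|d_i|$. Hence the stratum contributes zero unless all $k\cdot d_i$ vanish.

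If they all vanish, assign to $V^{(i)}$ the degree $i$. Now $L$ is neutral, and only the leading term survives. Thus
\begin{equation}
D_d=\sum_{k\cdot d_i=0}s^{-\sum_{i<j}\langle d_i,d_j\rangle}\prod_iD^{\rm ss}_{d_i},
\end{equation}
summed over decompositions of $d$ with increasing slopes.

Set $s=1/q$. Because the Euler form is symmetric, the normalization in \eqref{strings} absorbs the power of $s$. This gives \eqref{rays}, with
\[
\CD_\gamma(z)=\sum_n(-x)^{-\langle n\gamma,n\gamma\rangle}D^{\rm ss}_{n\gamma}\,z^n .
\]

\paragraph{Framing}
Let $d$ be a multiple of $\gamma$. Add to $R$ a vector at the node $o$, and include its coordinates in $\Lambda_{-s}R^*$. If we impose no condition on this vector, the Euler characteristic is still $D^{\rm ss}_d$. The reason is that its coordinates all have the same charge under the overall $\IC^*$, while everything else is neutral.

Now stratify by the dimension $d_1$ of the smallest subrepresentation of the same slope that contains the vector. Put $d_2=d-d_1$. The argument above applies, with one extra factor of $s$ for each of the $d_{2,o}$ normal components of the vector. We obtain
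\begin{equation}\label{rec}
D^{\rm ss}_d=\sum_{d_1+d_2=d}s^{\,d_{2,o}-\langle d_1,d_2\rangle}D^{\rm fr}_{d_1}D^{\rm ss}_{d_2},
\end{equation}
where $D^{\rm fr}$ is the Euler characteristic on the open stratum. With several framing vectors, of any weights, $d_{2,o}$ is multiplied by their number.

Finally we remove the loop $t$ from $D^{\rm fr}$. The class $\Lambda_{-s}R^*$ is a Koszul complex. It is supported where $t$ is an endomorphism of the representation of $Q$ that annihilates the vector.

On this support the stability conditions for $Q^\sharp$ and $Q$ agree. Indeed, an endomorphism preserves the Harder-Narasimhan filtration. Its kernel is then a subrepresentation of the same slope containing the vector, so framed stability forces $t=0$.

We may therefore replace the open stratum by the product of the framed stable locus of $Q$ with all of $\mathfrak g$. The functions on $\mathfrak g$ turn $\Lambda_{-s}R^*$ into $\Lambda_{-s}(R^*-\mathfrak g^*)$, and so
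\begin{equation}
D^{\rm fr}_{n\gamma}=\chi(\CM_n,\Lambda_{-s}\Omega\otimes L).
\end{equation}
This is a polynomial in $s$. The recursion \eqref{rec} introduces only denominators $1-s^{d_o}$, so all the quantities above are regular at the physical weights and at $s=1/q$. Combining \eqref{rec} with \eqref{crit} gives \eqref{frame}.

\end{document}
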